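\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}[1]{\mathbb{Z}_{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Simple current auto-equivalences without $6j$-symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Edie-Michell's theorem that simple current automorphisms of a modular tensor category lift to monoidal auto-equivalences, including the criteria for the lift to be braided or pivotal. The $6j$-symbols and $R$-symbols of cyclic braided categories, on which the original proof rests, are not needed. One application of the naturality of the braiding takes their place.
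\end{abstract}

\maketitle

\section{Introduction}

Symmetries of a modular tensor category are the input for constructions such as gauging \cite{CGPW}, but they are hard to write down. It is not enough to permute the simple objects in a way that respects the fusion rules. One must also supply coherent monoidal structure maps.

Conformal field theory provides a large family of such permutations, the \emph{simple current automorphisms} \cite{Ber,Gan,Sch}, which multiply each simple object by a suitable power of a fixed invertible object. Edie-Michell showed that they lift to the category, first for invertible objects of order two \cite[Theorem 9.3]{EM0} and then in general \cite{EM}. A later variant \cite[Lemma 2.4]{EM2} refers to the same method, and we know of no other proof of the general result. The purpose of this note is to give a simpler one. Below, $|z|$ denotes the order of a root of unity $z$.

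\begin{theorem}[{\cite[Theorem 1.1]{EM}}]\label{thm:main}
Let $g$ be an invertible object of order $M$ in a modular tensor category $\cC$ with braiding $\sigma$. Write $\sigma_{g,g}=q\,\id$ and $A=M/|q^2|$, and let $\zeta$ be a primitive $M$-th root of unity with $\zeta^A=q^2$. Assume that $\gcd(A+1,M)=1$.
\begin{enumerate}
\item There is a monoidal auto-equivalence $\cF=\cF_{(g,\zeta)}$ of $\cC$ with
\[ \cF(X)=g^n\otimes X \quad\text{whenever}\quad \sigma_{g,X}\circ\sigma_{X,g}=\zeta^n\,\id, \quad 0\le n<M. \]
\item It is braided exactly when $(M,q,\zeta)$ is one of
\[ (1,1,1),\qquad (2,-1,-1),\qquad (3,e^{\pm 2\pi i/3},e^{\mp 2\pi i/3}),\qquad (4,\pm i,\mp i). \]
\item It is pivotal exactly when $\dim(g)=1$.
\end{enumerate}
\end{theorem}

The proof in \cite{EM} starts from the classification of braided categories with cyclic fusion rules \cite[Section 2.5]{Qui}. This supplies trivalent vertices for the powers of $g$ whose $6j$-symbols and $R$-symbols are simultaneously in normal form. Each of the three parts is then a diagram calculation with these symbols.

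We drop this input altogether. We take $g^n$ to be the actual $n$-fold tensor power, and make only one choice, an isomorphism $\varphi\colon g^M\to\one$. Naturality of the braiding gives
\[ \varphi\otimes\id_g=\id_g\otimes\varphi, \]
so all ways of erasing blocks of $M$ copies of $g$ agree. After this, parts (1) and (2) need only the braiding axioms, and the list in (2) comes from a divisibility argument with no cases. Part (3) does not involve the structure maps at all, and follows from the multiplicativity of dimension.

The grading of $\cC$, the argument for Lemma~\ref{lem:auto}, the shape of the structure maps, and the scalar $(q\zeta)^{mn}$ in Lemma~\ref{lem:braided} are all from \cite{EM}. The tools that replace the rest also have precedents. Measuring an associator by comparing $\varphi\otimes\id$ with $\id\otimes\varphi$ is an idea found in Kazhdan and Wenzl \cite{KW}, and Czenky develops it for cyclic pointed categories \cite[Section 3]{Cze}. The condition $q^M=1$ is that of the effective centre in simple current theory \cite{FRS}. The calculation in Lemma~\ref{lem:monoidal} is the one that makes the tensor product of a braided category a monoidal functor \cite{JS}. Detecting pivotal functors by dimensions appears in Ng and Schauenburg \cite[Section 6]{NS} and Penneys \cite[Lemmas 2.14 and 2.15]{Pen}. We do not assume any of these results: what we need from them is proved below.

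Two brief examples close the note.

\section{Preliminaries}

Categories and functors are linear over $\mathbb{C}$, and \cite{EGNO} is our general reference. As in \cite{EM}, a \emph{modular tensor category} is a pivotal braided fusion category with trivial symmetric centre. That is, $\one$ is the only simple object whose double braiding with every object is the identity. Sphericality is not assumed.

By Mac Lane's theorem we may take $\cC$ to be strict. We write $XY$ for $X\otimes Y$. For an integer $a\geq 0$ we write $g^a$ for the $a$-fold tensor power, so that $g^ag^b=g^{a+b}$ is an equality of objects. The braiding axioms read
\begin{equation}\label{eq:axioms}
\begin{aligned}
\sigma_{XY,Z}&=(\sigma_{X,Z}\otimes\id_Y)\circ(\id_X\otimes\sigma_{Y,Z}),\\
\sigma_{X,YZ}&=(\id_Y\otimes\sigma_{X,Z})\circ(\sigma_{X,Y}\otimes\id_Z).
\end{aligned}
\end{equation}
They imply that braiding with $\one$ is the identity.

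An auto-equivalence $\cF$ with $\cF(\one)=\one$ is made \emph{monoidal} by natural isomorphisms $\tau_{X,Y}\colon\cF(X)\cF(Y)\to\cF(XY)$ that satisfy the hexagon equation
\begin{equation}\label{eq:hexagon}
\tau_{XY,Z}\circ(\tau_{X,Y}\otimes\id)=\tau_{X,YZ}\circ(\id\otimes\tau_{Y,Z})
\end{equation}
and are identities when $X$ or $Y$ is $\one$. It is then \emph{braided} if
\[ \tau_{Y,X}\circ\sigma_{\cF(X),\cF(Y)}=\cF(\sigma_{X,Y})\circ\tau_{X,Y}. \]

Let $\psi_X\colon X\to X^{**}$ be the pivotal structure. The images of $\ev_X$ and $\coev_X$ make $\cF(X^*)$ a dual of $\cF(X)$. Let $\delta_X\colon\cF(X^*)\to\cF(X)^*$ be the canonical isomorphism of duals, which matches their evaluations and coevaluations. The functor $\cF$ is \emph{pivotal} if, for all $X$, the map
\[ \psi'_X:=(\delta_X^*)^{-1}\circ\delta_{X^*}\circ\cF(\psi_X)\colon\ \cF(X)\to\cF(X)^{**} \]
equals $\psi_{\cF(X)}$.

The \emph{trace} of $f\colon X\to X^{**}$ is the scalar $\Tr(f)=\ev_{X^*}\circ(f\otimes\id_{X^*})\circ\coev_X$, and $\dim(X)=\Tr(\psi_X)$. We use two textbook facts \cite[Sections 4.7 and 4.8]: $\dim(XY)=\dim(X)\dim(Y)$, and $\dim(X)\neq0$ for simple $X$.

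\begin{lemma}[{cf.\ \cite{NS,Pen}}]\label{lem:dim}
A monoidal auto-equivalence $\cF$ is pivotal if and only if $\dim\cF(X)=\dim(X)$ for all simple $X$.
\end{lemma}
\begin{proof}
By naturality it suffices to compare $\psi'_X$ with $\psi_{\cF(X)}$ for simple $X$. Then $\Hom(\cF(X),\cF(X)^{**})$ is one-dimensional and $\Tr$ is non-zero on it, so the two maps agree exactly when their traces do. The second has trace $\dim\cF(X)$. Since $\delta$ matches evaluations and coevaluations, the first has trace $\cF(\Tr(\psi_X))=\dim(X)$.
\end{proof}

\section{Main Results}

We keep the notation and hypotheses of Theorem~\ref{thm:main}. If $M=1$ then $g\cong\one$ and the identity functor has all the stated properties, so assume $M\geq 2$. By \eqref{eq:axioms} we have
\begin{equation}\label{eq:gg}
\sigma_{g^a,g^b}=q^{ab}\,\id_{g^{a+b}}.
\end{equation}

For simple $X$ the object $gX$ is simple, so $\sigma_{X,g}\circ\sigma_{g,X}$ is a scalar $\chi$. Its conjugate $\sigma_{g,X}\circ\sigma_{X,g}$ is the same scalar. By \eqref{eq:axioms} the double braiding of $g^a$ with $X$ is $\chi^a$, and $g^M\cong\one$ forces $\chi^M=1$. Hence $\cC=\bigoplus_{n\in\Z{M}}\cC_n$, where $\cC_n$ consists of the objects $X$ with
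\begin{equation}\label{eq:gX}
\sigma_{X,g^a}\circ\sigma_{g^a,X}=\zeta^{an}\,\id\qquad\text{for all }a\geq0.
\end{equation}
By \eqref{eq:axioms} again, degrees add under tensor product. The degrees of simple objects therefore form a subgroup of $\Z{M}$, of order $N$ say. Then \eqref{eq:gX} puts $g^N$ in the symmetric centre, so $g^N\cong\one$ and $N=M$. In particular, \emph{there is a simple object of degree $1$}.

From now on $m,n,p$ lie in $\{0,\dots,M-1\}$. Define $\cF$ to be the functor $g^n\otimes-$ on each summand $\cC_n$.

\begin{lemma}\label{lem:auto}
The functor $\cF$ is an equivalence.
\end{lemma}
\begin{proof}
As $q^2=\zeta^A$, the object $g$ has degree $A$. So the auto-equivalence $g^n\otimes-$ of $\cC$ shifts degrees by $An$, and restricts to an equivalence $\cC_n\to\cC_{(A+1)n}$. Multiplication by $A+1$ permutes $\Z{M}$.
\end{proof}

To build the structure maps, fix any isomorphism $\varphi\colon g^M\to\one$. The next lemma is what replaces the $6j$-symbols.

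\begin{lemma}\label{lem:slide}
We have $\varphi\otimes\id_g=\id_g\otimes\varphi$.
\end{lemma}
\begin{proof}
Since $g^M\cong\one$, its self-braiding is the identity, so $q^{M\cdot M}=1$ by \eqref{eq:gg}. Also $M(A+1)=|q^2|\,A(A+1)$ is a multiple of $2|q^2|$, so $q^{M(A+1)}=1$. As $M$ and $A+1$ are coprime, $q^M=1$. Thus $\sigma_{g^M,g}$ is the identity, and naturality gives
\[ \varphi\otimes\id_g=\sigma_{\one,g}\circ(\varphi\otimes\id_g)=(\id_g\otimes\varphi)\circ\sigma_{g^M,g}=\id_g\otimes\varphi.\qedhere \]
\end{proof}

By the lemma, using $\varphi$ to erase $M$ adjacent factors of $g^a$ gives the same map $g^a\to g^{a-M}$ whichever factors are chosen. So every sequence of such erasures that leaves fewer than $M$ factors gives the same isomorphism
\[ \rho_a\colon g^a\to g^{a \bmod M}. \]
For $X\in\cC_m$ and $Y\in\cC_n$ we move $g^n$ to the left of $X$ and then erase:
\[ \tau_{X,Y}:=(\rho_{m+n}\otimes\id_{XY})\circ(\id_{g^m}\otimes\sigma_{X,g^n}\otimes\id_Y)\colon\ g^mXg^nY\to\cF(XY). \]
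These are natural isomorphisms, and they are identities when $X$ or $Y$ is $\one$. We extend them additively to all objects. In the calculations below we omit identity tensor factors, so that $\tau_{X,Y}=\rho_{m+n}\circ\sigma_{X,g^n}$.

\begin{lemma}\label{lem:monoidal}
The pair $(\cF,\tau)$ is a monoidal auto-equivalence.
\end{lemma}
\begin{proof}
Let $X,Y,Z$ have degrees $m,n,p$. Each side of \eqref{eq:hexagon} is a map out of $g^mXg^nYg^pZ$ consisting of a crossing, an erasure, a second crossing, and a second erasure. The first erasure can be postponed until after the second crossing. On the left side this is because they act on disjoint factors, and on the right side it is naturality of $\sigma_{X,-}$. The two erasures then combine to $\rho_{m+n+p}$. By \eqref{eq:axioms}, the two sides become
\begin{align*}
\rho_{m+n+p}\circ\sigma_{XY,g^p}\circ\sigma_{X,g^n}&=\rho_{m+n+p}\circ\sigma_{X,g^p}\circ\sigma_{Y,g^p}\circ\sigma_{X,g^n},\\
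\rho_{m+n+p}\circ\sigma_{X,g^ng^p}\circ\sigma_{Y,g^p}&=\rho_{m+n+p}\circ\sigma_{X,g^p}\circ\sigma_{X,g^n}\circ\sigma_{Y,g^p}.
\end{align*}
These agree because $\sigma_{X,g^n}$ and $\sigma_{Y,g^p}$ act on disjoint factors.
\end{proof}

This proves part (1) of Theorem~\ref{thm:main}. We turn to the braiding.

\begin{lemma}\label{lem:braided}
The auto-equivalence $\cF$ is braided if and only if $q\zeta=1$. This holds exactly for the triples in Theorem~\ref{thm:main}(2).
\end{lemma}
\begin{proof}
Let $X\in\cC_m$ and $Y\in\cC_n$. Expanding by \eqref{eq:axioms}, and then applying \eqref{eq:gX} and \eqref{eq:gg}, we get
\begin{align*}
\tau_{Y,X}\circ\sigma_{g^mX,\,g^nY}
&=\rho_{m+n}\circ(\sigma_{Y,g^m}\circ\sigma_{g^m,Y})\circ(\sigma_{g^m,g^n}\otimes\sigma_{X,Y})\circ\sigma_{X,g^n}\\
&=(q\zeta)^{mn}\,\rho_{m+n}\circ\sigma_{X,Y}\circ\sigma_{X,g^n}\\
&=(q\zeta)^{mn}\,\cF(\sigma_{X,Y})\circ\tau_{X,Y}.
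\end{align*}
Since $m=n=1$ occurs, $\cF$ is braided if and only if $q\zeta=1$.

If $q\zeta=1$ then $\zeta^A=q^2=\zeta^{-2}$, so $A\mid M\mid A+2$. Hence $A\leq 2$ and $M\leq4$. The listed triples are precisely those with $M\leq 4$, with $\zeta$ a primitive $M$-th root of unity, and with $q=\zeta^{-1}$.
\end{proof}

Only the pivotal structure remains.

\begin{lemma}\label{lem:pivotal}
The auto-equivalence $\cF$ is pivotal if and only if $\dim(g)=1$.
\end{lemma}
\begin{proof}
For simple $X\in\cC_n$ we have $\dim\cF(X)=\dim(g)^n\dim(X)$ and $\dim(X)\neq0$. Since $n=1$ occurs, the claim follows from Lemma~\ref{lem:dim}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rmk}
Our auto-equivalence is the one constructed in \cite{EM}, up to monoidal isomorphism. The structure maps there consist of a crossing and a trivalent vertex. Whichever crossing and vertices are used, they have the form $c(m,n)\tau_{X,Y}$ for non-zero scalars $c(m,n)$. The hexagon equation makes $c$ a $2$-cocycle on $\Z{M}$. Since $H^2(\Z{M},\mathbb{C}^\times)=0$, rescaling in each degree removes $c$.
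\end{rmk}

\section{Examples}

\subsection*{$\mathfrak{sl}_2$ at level $k$}

This example shows that Lemma~\ref{lem:slide} needs the coprimality hypothesis. The simple objects are $X_0,\dots,X_k$. The object $g=X_k$ has order $2$ and satisfies $gX_j\cong X_{k-j}$. Its self-braiding is $q=i^k$, and $X_j$ has degree $j \bmod 2$.

For odd $k$ we have $A=1$, so the hypothesis fails. Here $q^2=-1$, and naturality gives $\varphi\otimes\id_g=-\,\id_g\otimes\varphi$ instead.

For even $k$ we have $A=2$, and Theorem~\ref{thm:main} applies with $\zeta=-1$. We recover the auto-equivalence from \cite{EM0} that fixes $X_j$ for even $j$ and sends it to $X_{k-j}$ for odd $j$. It is braided exactly when $k\equiv2\pmod 4$.

\subsection*{The Drinfeld centre of $\operatorname{Vec}(\Z{2})$}

This example shows that the braided and pivotal conditions are independent. The simple objects $\one,u,v,uv$ form a Klein four-group and have self-braidings $1,1,1,-1$. Distinct non-trivial simple objects have double braiding $-1$. Every character of the group is the dimension function of a pivotal structure.

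Each non-trivial $g$ has $M=A=2$, and $\cF_{(g,-1)}$ fixes $g$ and exchanges the other two non-trivial simple objects. It is braided only for $g=uv$. For each $g$, it is pivotal for exactly two of the four pivotal structures, namely those with $\dim(g)=1$.

\begin{thebibliography}{99}

\bibitem{Ber} D.~Bernard, \emph{String characters from Kac--Moody automorphisms}, Nuclear Phys. B \textbf{288} (1987), 628--648.

\bibitem{CGPW} S.~X. Cui, C.~Galindo, J.~Y. Plavnik and Z.~Wang, \emph{On gauging symmetry of modular categories}, Comm. Math. Phys. \textbf{348} (2016), 1043--1064.

\bibitem{Cze} A.~Czenky, \emph{Diagramatics for cyclic pointed fusion categories}, arXiv:2404.08084.

\bibitem{EM0} C.~Edie-Michell, \emph{Equivalences of graded categories}, arXiv:1711.00645.

\bibitem{EM} C.~Edie-Michell, \emph{Simple current auto-equivalences of modular tensor categories}, Proc. Amer. Math. Soc. \textbf{148} (2020), 1415--1428. Our references and comparisons are to arXiv:1902.09498.

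\bibitem{EM2} C.~Edie-Michell, \emph{Auto-equivalences of the modular tensor categories of type $A$, $B$, $C$ and $G$}, with an appendix by T.~Gannon, arXiv:2002.03220.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer. Math. Soc., 2015.

\bibitem{FRS} J.~Fuchs, I.~Runkel and C.~Schweigert, \emph{TFT construction of RCFT correlators III: Simple currents}, Nuclear Phys. B \textbf{694} (2004), 277--353.

\bibitem{Gan} T.~Gannon, \emph{The automorphisms of affine fusion rings}, Adv. Math. \textbf{165} (2002), 165--193.

\bibitem{JS} A.~Joyal and R.~Street, \emph{Braided tensor categories}, Adv. Math. \textbf{102} (1993), 20--78.

\bibitem{KW} D.~Kazhdan and H.~Wenzl, \emph{Reconstructing monoidal categories}, I.~M. Gelfand Seminar, Adv. Soviet Math. \textbf{16}, Part 2 (1993), 111--136.

\bibitem{NS} S.-H. Ng and P.~Schauenburg, \emph{Higher Frobenius--Schur indicators for pivotal categories}, arXiv:math/0503167.

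\bibitem{Pen} D.~Penneys, \emph{Unitary dual functors for unitary multitensor categories}, arXiv:1808.00323.

\bibitem{Qui} F.~Quinn, \emph{Group categories and their field theories}, Proceedings of the Kirbyfest, Geom. Topol. Monogr. \textbf{2} (1999), 407--453.

\bibitem{Sch} A.~N. Schellekens, \emph{Fusion rule automorphisms from integer spin simple currents}, Phys. Lett. B \textbf{244} (1990), 255--260.

\end{thebibliography}

\end{document}
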